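\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\id}{\mathrm{id}}

\title{Strict replacements of lax BV-BFV theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The question whether every lax BV-BFV theory is lax equivalent to one that admits a strictification is answered in the negative. In particular, no formulation of General Relativity in dimension at least four that has finitely many fields and is lax equivalent to Einstein--Hilbert or Palatini--Cartan theory is strict at a corner. In perturbation theory, a necessary and sufficient condition for the existence of a strict replacement is given. It holds at non-null boundaries for Jacobi, Nambu--Goto and Palatini--Cartan theory around any solution. Furthermore, a generally covariant, translation invariant perturbative theory is shown to have a replacement that is strict up to codimension $k$ exactly when the stratum of codimension $k$ is non-characteristic. The replacement can then be taken of AKSZ type.
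\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A gauge theory on a manifold with boundary has a Batalin--Vilkovisky (BV) description in the bulk and, in good cases, a Batalin--Fradkin--Vilkovisky (BFV) description on the boundary. Cattaneo, Mnev and Reshetikhin obtain the second from the first by pre-symplectic reduction, repeat the procedure at corners, and base a quantisation scheme on the outcome \cite{CMR14,CMR18}. The reduction, also called \emph{strictification}, may be singular. It is regular for Einstein--Hilbert gravity with a spacelike or timelike boundary \cite{CS16}, but not for Palatini--Cartan gravity \cite{CS19}, Jacobi theory \cite{CS17} or the Nambu--Goto string \cite{MS21}. The data available before the reduction form a \emph{lax} BV-BFV theory \cite{MSW20}.

Castela Sim\~ao, Cattaneo and Schiavina \cite{SCS21} introduced an equivalence relation for lax theories. Their main theorem says that Jacobi theory, with zero potential, is lax equivalent to one-dimensional gravity, which is strict. Strictness is therefore not an invariant, and they ask whether the equivalence class of a given theory always contains a strictifiable member. We call such a member a \emph{strict replacement}. Its existence is an invariant, and it is the subject of this paper.

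The closest results that we know are of two kinds. The first concern particular formulations. Palatini--Cartan gravity on a cylinder has a strict AKSZ version \cite{CCS20}, related to the original theory by a BV pushforward \cite{CC25}. Its induced corner structure is singular \cite{CC22}, although a strict corner theory can be built from a reduction of the classical corner data \cite{CFT26}. The second kind are the parent formulations of Barnich and Grigoriev \cite{BG11,Gri11}. These bring very general gauge theories to AKSZ form \cite{AKSZ97}, but the target is infinite dimensional, so there are infinitely many fields. To our knowledge, no obstruction valid for a whole equivalence class of theories with finitely many fields was known.

The obstruction we find has a simple origin. If translations transversal to a stratum are gauge symmetries, then the two-form on that stratum determines the bulk BV form up to homotopy. When the stratum carries a strict theory, it follows that finitely many normal derivatives determine every formal linearised solution up to gauge. This is true at a Cauchy surface. It is false at a corner, where a gravitational wave can vanish to any order.

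Section \ref{sec:setup} fixes the definitions. Section \ref{sec:main} contains the general theorems, and Section \ref{sec:examples} applies them to reparametrisation invariant theories and to gravity. The algebraic lemmata are collected in Appendix \ref{app}.

\medskip
\textbf{Results and outlook:} We consider both \emph{smooth} theories, as in \cite{SCS21}, and \emph{perturbative} ones, which are formal power series around a solution. We prove the following.
\begin{itemize}
\item A perturbative theory has a replacement that is strict at a closed stratum if and only if it is of \emph{finite type} there (Theorem \ref{thm:criterion}). At the boundary it suffices that the symbol sequence of the linearised theory be exact in the conormal direction.
\item In both settings, a generally covariant theory with a strict replacement has a formal unique continuation property (Theorem \ref{thm:obstruction}). Consequently, General Relativity in dimension $n\geq4$, with any cosmological constant, has no replacement that is strict at a stratum of codimension at least two (Theorem \ref{thm:GR}).
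\item For covariant, translation invariant perturbative theories this is the only obstruction, in every codimension. When it vanishes there is a replacement of AKSZ type, with Darboux forms on all strata (Theorem \ref{thm:classification}).
\end{itemize}
Apart from Corollary \ref{cor:symbol}(2), the existence results are perturbative. They cover a large class of theories, but they do not contain the smooth equivalence of \cite{SCS21}, and we do not know whether an exact symbol sequence guarantees a smooth replacement. Quantisation is not addressed.

\section{Field theories and strict replacements}
\label{sec:setup}

\subsection{Local forms}

Let $M$ be a compact oriented $n$-manifold with corners. A \emph{space of fields} consists of the sections of a $\mathbb Z$-graded bundle, of finite rank unless stated otherwise. Parity is the ghost number modulo two. All maps between spaces of fields preserve the degree and are \emph{local}, i.e.\ given by nonlinear differential operators. A \emph{$Q$-map} intertwines the cohomological vector fields. A \emph{projection} is a map that becomes the projection onto a factor after a local change of coordinates.

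We use two settings.
\begin{itemize}
\item In the \emph{smooth} setting, local forms are smooth forms on the jet bundle, locally of finite order. Open conditions on the jets are allowed.
\item In the \emph{perturbative} setting, the bundle is a vector bundle. Local forms are formal power series in the jets of the fields and their variations, and each homogeneous term has finite order. Maps preserve the zero section, and $Q$ vanishes on it.
\end{itemize}
Taylor expansion around a solution leads from the first setting to the second.

The vertical differential $\delta$, the horizontal differential $\d$ and $\Lie_Q=[\iota_Q,\delta]$ are odd and anticommute. We put $\D=\Lie_Q-\d$. A \emph{functional form} is a local form of top horizontal degree modulo $\d$-exact ones, and $[\kappa]$ denotes the class of the top component of $\kappa$. A functional one-form has a unique representative in which the variations of the fields are not differentiated. In the perturbative setting, a $\delta$-closed functional form of positive vertical degree is $\delta$-exact, by contraction with the vector field that counts polynomial degree.

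A \emph{solution} is a zero $\Phi_0$ of $Q$, possibly defined only on an open subset of $M$. In the perturbative setting we always take $\Phi_0=0$. Linearising $Q$ at $\Phi_0$ gives a complex $(V,q)$ of differential operators, with formal adjoint complex $V^!$. A functional two-form $\omega$ gives a differential operator $\omega^\flat\colon V\to V^!$. Since $Q$ vanishes at $\Phi_0$, the operator $(\Lie_Q\omega)^\flat$ is, up to sign, the graded commutator of $\omega^\flat$ with the differentials.

\subsection{Equivalence in the lax setting}

\begin{definition}[\cite{MSW20,SCS21}]
A \emph{lax BV-BFV theory} $\mathfrak F=(\F,\theta,L,Q)$ consists of a space of fields, an evolutionary cohomological vector field, a local one-form $\theta=\sum_k\theta^k$ and a local zero-form $L=\sum_kL^k$. Here $\theta^k$ and $L^k$ have horizontal degree $n-k$ and ghost numbers $k-1$ and $k$. With $\varpi=\delta\theta$, they satisfy
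\[
\iota_Q\varpi=\delta L+\d\theta,\qquad \iota_Q\iota_Q\varpi=2\d L .
\]
We call $\mathfrak F$ \emph{nondegenerate} if, at every solution, $[\varpi^0]^\flat$ has an inverse that is a differential operator.
\end{definition}

Theories with the canonical BV form are nondegenerate. In terms of $\Delta=L-\iota_Q\theta$, the two equations are equivalent to
\begin{equation}\label{eq:lax}
\D\theta=\delta\Delta,\qquad \D\Delta=0,
\end{equation}
as follows from $2\iota_Q\delta\iota_Q\theta=\iota_Q\iota_Q\varpi$. Equations \eqref{eq:lax} are preserved by the relation
\begin{equation}\label{eq:sim}
(\theta,\Delta)\sim(\theta+\D\beta+\delta f,\ \Delta-\D f),
\end{equation}
under which $L$ changes by $\D\iota_Q\beta+\d f$.

\begin{definition}[\cite{SCS21}]
Two theories are \emph{lax equivalent} if there are $Q$-maps $\psi\colon\F_1\to\F_2$ and $\phi\colon\F_2\to\F_1$ that induce inverse isomorphisms on the $\D$-cohomology of local forms, with
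\[
\psi^*\theta_2=\theta_1+\D\beta+\delta f,\qquad \psi^*L_2=L_1+\D\zeta+\d f
\]
for some $\beta,\zeta,f$, and likewise for $\phi$. A \emph{replacement} of $\mathfrak F$ is a theory that is lax equivalent to it, in the same setting.
\end{definition}

We call two $Q$-maps \emph{homotopic} if $g_1^*-g_0^*=\Lie_Qh+h\Lie_Q$ on local forms, for an operator $h$ of ghost number $-1$ that anticommutes with $\delta$ and $\d$. Homotopy equivalences are defined accordingly.

\begin{lemma}\label{lem:homotopy}
Homotopic maps satisfy $g_1^*(\theta,\Delta)\sim g_0^*(\theta,\Delta)$. If $\psi\colon\F_1\to\F_2$ is a homotopy equivalence and $\psi^*(\theta_2,\Delta_2)\sim(\theta_1,\Delta_1)$, then the theories are lax equivalent.
\end{lemma}

\begin{proof}
For the first claim take $\beta=h\theta$ and $f=-h\Delta$. If $\phi$ is a homotopy inverse of $\psi$, then $\phi^*(\theta_1,\Delta_1)\sim\phi^*\psi^*(\theta_2,\Delta_2)\sim(\theta_2,\Delta_2)$. The maps are inverse in cohomology because $\Lie_Qh+h\Lie_Q=\D h+h\D$.
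\end{proof}

\begin{example}[Contractible pairs]\label{ex:pairs}
Adjoin to $\F$ vector bundle valued fields $(a,b)$ with $Qa=b$. The projection to $\F$ and its zero section are homotopy inverse. Indeed, let $m_t$ rescale $(a,b)$ by $t$, and let $Y$ be the evolutionary vector field $a\,\partial/\partial b$. Then $h=\int_0^1m_t^*\Lie_Y\,\d t/t$ is a homotopy between $m_0$ and the identity.
\end{example}

\subsection{Strictification and finite type}

Let $\Gamma$ be a stratum of codimension $k\geq1$. We call it \emph{closed} if it has no boundary. Let $\check\F_\Gamma$ be the space of normal jets of fields along $\Gamma$. It has infinite rank, and it carries $Q$ and the functional one-form $\check\alpha=[\theta^k|_\Gamma]$.

\begin{definition}
A theory is \emph{strict at $\Gamma$} if the pre-symplectic reduction of $\check\F_\Gamma$ is an exact BF$^k$V theory on $\Gamma$. That is, there is a local surjective submersion $\pi\colon\check\F_\Gamma\to\F^\Gamma$, which is a $Q$-map onto a space of fields of finite rank, such that $\int_\Gamma\theta^k=\pi^*\alpha^\Gamma$. The form $\delta\alpha^\Gamma$ is required to be local and weakly symplectic, and $Q^\Gamma$ to be Hamiltonian up to terms on $\partial\Gamma$. The theory is \emph{$k$-strictifiable} if it is strict at all strata of codimension at most $k$, compatibly with restriction to smaller strata.
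\end{definition}

\begin{definition}
A theory is of \emph{finite type at $\Gamma$} if there are a space of fields $(\E,Q_\E)$ of finite rank on $\Gamma$, a $Q$-map $\rho\colon\check\F_\Gamma\to\E$ and functional forms $\alpha_\E,\beta,f$ with
\begin{equation}\label{eq:finite}
\check\alpha=\rho^*\alpha_\E+\Lie_Q\beta+\delta f,\qquad \Lie_{Q_\E}\delta\alpha_\E=0 .
\end{equation}
No condition is imposed on the rank of $\rho$ or of $\delta\alpha_\E$.
\end{definition}

\begin{lemma}\label{lem:necessary}
If $\mathfrak F$ has a replacement that is strict at $\Gamma$, then $\mathfrak F$ is of finite type at $\Gamma$.
\end{lemma}

\begin{proof}
Let $\psi\colon\F\to\F'$ belong to the equivalence. Then $\psi^*\theta'^k=\theta^k+\Lie_Q\beta^k-\d\beta^{k+1}+\delta f^k$. Restrict this to $\Gamma$ and take $\rho=\pi\circ\psi$.
\end{proof}

\section{Existence and obstruction}
\label{sec:main}

\subsection{A criterion at closed strata}

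\begin{theorem}\label{thm:criterion}
Let $\Gamma$ be a closed stratum, for instance a smooth boundary. A perturbative theory has a replacement that is strict at $\Gamma$ if and only if it is of finite type at $\Gamma$.

In the smooth setting, finite type is sufficient provided that $\rho$ is a projection and the bundle underlying $\E$ is open in a vector bundle. In both cases the replacement is nondegenerate if the original theory is.
\end{theorem}

The proof combines a path space construction, using flows as in \cite{SCS21}, with a cotangent thickening in the spirit of \cite{Got82}.

\begin{proof}
Necessity is Lemma \ref{lem:necessary}. Assume \eqref{eq:finite}, and let $y$ denote the fields of $\E$.

\textbf{Step 1: making $\rho$ a projection.} This step is needed only in the perturbative setting. We absorb the constant term of $\alpha_\E$ into $\delta f$. Adjoin to $\E$ a contractible pair $(a,b)$, with $b$ of the same type as $y$. Put $Y=a\,\partial/\partial y$ and $Z=[Q,Y]$. Then
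\[
Zy=b+Y(Q_\E y),\qquad Za=Zb=0 .
\]
Thus $Z$ raises the degree in $(a,b)$ and does not lower the polynomial degree. Hence $e^Z$ is a formal automorphism. It commutes with $Q$, and $\int_0^1e^{t\Lie_Z}\Lie_Y\,\d t$ is a homotopy between it and the identity.

On $\check\F_\Gamma\times\{(a,b)\}$ define $\hat\rho^*y=(\rho\times\id)^*e^Zy$. This is a $Q$-map homotopic to $\rho$. Since $\Lie_{Q_\E}\alpha_\E$ is $\delta$-closed, it is $\delta$-exact, so $\hat\rho$ satisfies \eqref{eq:finite} with new $\beta$ and $f$. The linear part of $\hat\rho^*y$ is $b$ plus terms independent of $b$. We may therefore use $\hat\rho^*y$ as a coordinate in place of $b$, and $\hat\rho$ is a projection. We rename it $\rho$ and write $y$ for $\rho^*y$.

\textbf{Step 2: adding momenta.} Adjoin a contractible pair $(u,w)$ with values in the density-valued dual bundle, such that $\langle u,\delta y\rangle$ has ghost number $k-2$. Integration by parts on $\Gamma$ gives
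\[
\check\alpha'\coloneqq\rho^*\alpha_\E+\Lie_Q[\langle u,\delta y\rangle]=[\langle p,\delta y\rangle],
\]
where $p$ is $w$ plus a local function of $(y,u)$. So $\pi=(y,p)$ is a projection onto $T^*[k-1]\E$, and $\check\alpha'$ is the pullback of the canonical one-form. Applying $\Lie_Q$ yields
\[
[\langle Qp,\delta y\rangle\pm\langle p,\delta Q_\E y\rangle]=\rho^*\Lie_{Q_\E}\alpha_\E .
\]
Integrating by parts and comparing the coefficients of $\delta y$, we see that $Qp$ is a local function of $(y,p)$. Hence $Q$ descends along $\pi$. It preserves the canonical symplectic form, which has degree $k-1\neq-1$. It is therefore Hamiltonian, by contraction with the graded Euler vector field.

\textbf{Step 3: extension to the bulk.} Every vector bundle on $\Gamma$ is a summand of a trivial one. The pairs introduced above are thus components of the restriction to $\Gamma$ of a contractible pair $(z,Qz)$ on $M$ with values in a trivial bundle. Let $\F'$ be $\F$ together with $(z,Qz)$ and a dual pair $(z^*,Qz^*)$ of top forms, such that $\langle z^*,\delta z\rangle$ has ghost number $-2$.

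By construction $\check\alpha'-\check\alpha=\Lie_Q\beta'+\delta f'$. Extend representatives of $\beta'$ and $f'$ to local forms of horizontal degree $n-k$ on $M$. Define $(\theta',\Delta')$ by \eqref{eq:sim}, with
\[
\theta'=\theta+\D\big(\langle z^*,\delta z\rangle+\beta'\big)+\delta f' .
\]
By Lemma \ref{lem:homotopy} and Example \ref{ex:pairs} this is a replacement. It is strict at $\Gamma$, because $[\theta'^k|_\Gamma]=\check\alpha'$ and $\Gamma$ is closed. Finally, $[\varpi'^0]$ is the sum of $[\varpi^0]$ and the constant nondegenerate form that pairs $Qz^*$ with $z$ and $z^*$ with $Qz$.
\end{proof}

\begin{remark}
For $k=1$ the density $\varpi'^0$ also contains a total derivative. This does not affect the weak nondegeneracy of $\int_M\varpi'^0$, which can be tested with variations supported in the interior. The replacements of Theorem \ref{thm:classification} have no such term.
\end{remark}

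Suppose that the field components $\Phi^i$ carry integer weights $w_i$ such that each entry $q^i_l$ of $q$ has order at most $w_i-w_l$. The terms of exactly that order define the Douglis--Nirenberg \emph{symbol} $\sigma(\zeta)$ at a covector $\zeta$, and $\sigma(\zeta)^2=0$.

\begin{corollary}\label{cor:symbol}
Let $M$ have smooth boundary $\Sigma$, with collar coordinate $s$. A replacement that is strict at $\Sigma$ exists in each of the following cases.
\begin{enumerate}
\item The theory is perturbative, and $\sigma(\d s)$ is exact at every point of $\Sigma$.
\item The theory is smooth, its bundle is open in a vector bundle, $\theta^1$ has finite order, and $Q\Phi^i$ depends only on the $\partial_s^j\Phi^l$ with $j+w_l\leq w_i$ and on their tangential derivatives.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Let $(P,Q_1)$ be the complex of linear local functions on $\check\F_\Sigma$. It consists of projective modules over the ring $\mathcal D$ of differential operators on $\Sigma$. The $\partial_s^j\Phi^i$ with $j+w_i\leq N$ generate a subcomplex $P_N$. For $N\geq\max w_i$, the quotient $P_{N+1}/P_N$ is $\mathcal D$ tensored with the transpose of $\sigma(\d s)$, so it is acyclic. Thus $P/P_N$ is a bounded acyclic complex of projective modules, and it splits off $P$. By Lemma \ref{lem:splitting}, $\check\F_\Sigma$ is the product of a space $\E$ of finite rank with contractible pairs. Let $\alpha_\E$ be the restriction of $\check\alpha$ to $\E$. Since $\Lie_Q\check\alpha$ is $\delta$-exact by \eqref{eq:lax}, the homotopy of Example \ref{ex:pairs} gives \eqref{eq:finite}.

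(2) The jets $\partial_s^j\Phi^i$ with $j+w_i\leq N$ define a projection that is a $Q$-map. For large $N$, the form $\check\alpha$ depends only on them.
\end{proof}

Case (2) includes theories without gauge symmetry and theories of Yang--Mills type, with arbitrary Lagrangians of finite order and with no condition on the boundary.

\subsection{The transversal AKSZ construction}
\label{sec:AKSZ}

The next two theorems use the following version of the constructions in \cite{AKSZ97,GD00,BG11}. Choose coordinates $(x,s^1,\dots,s^k)$ with $\Gamma=\{s=0\}$, and split $\d=\d_\parallel+\d_\perp$ accordingly. Let $\Lambda$ be the exterior algebra on the $\d s^a$.

Let $\E$ be a space of fields $y$ on $\Gamma$, with a cohomological vector field $\bQ$ whose coefficients may depend on the $\d s^a$. The space $\A(\E)$ has as fields the components $y_J(x,s)$ of the superfield $\by=\sum_J\d s^Jy_J$. We set $Q_\A\by=\d_\perp\by+(\bQ y)(\by)$. For a local form $\kappa$ on $\E$ with coefficients in $\Lambda$, substitution of $\by$ for $y$ then satisfies
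\begin{equation}\label{eq:transgression}
(\Lie_{Q_\A}-\d_\perp)\,\kappa(\by)=(\Lie_\bQ\kappa)(\by).
\end{equation}
In particular $Q_\A^2=0$.

Suppose that $Q$ has no explicit dependence on $s$. We regard local forms on $\check\F_\Gamma$ as local forms on $\F$ without explicit dependence on $s$. Let $\rho^*$ be a $\Lambda$-linear local pullback from $\E$ to $\check\F_\Gamma$ with $\rho^*\bQ=(Q-\d_\perp)\rho^*$. Then $\tilde\rho^*\by=\rho^*y$ defines a $Q$-map
\begin{equation}\label{eq:rhotilde}
\tilde\rho\colon\F\to\A(\E),\qquad \tilde\rho^*\big(\kappa(\by)\big)=\rho^*\kappa .
\end{equation}

\subsection{Covariant theories}

Let $m$ be an interior point of $\Gamma$. In adapted coordinates and a trivialisation near $m$, let $\partial_a$ be the evolutionary vector field $\Phi\mapsto\partial\Phi/\partial s^a$.

\begin{definition}
A theory is \emph{covariant at $m$} if, for some such choice, there are field components $\xi^1,\dots,\xi^k$ of ghost number one whose constant shifts $I_a=\partial/\partial\xi^a$ satisfy $[I_a,Q]=\partial_a$.
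\end{definition}

This says that $\xi^a$ occurs undifferentiated in $Q\Phi$ only through the term $\xi^a\partial_a\Phi$. It holds for the usual smooth BV theories with diffeomorphism symmetry, and for their expansions around backgrounds that are independent of $s$. It implies $[\partial_a,Q]=0$, so that $Q$ has no explicit dependence on $s$.

\begin{theorem}\label{thm:obstruction}
Let $\mathfrak F$ be a nondegenerate theory, smooth or perturbative, that is covariant at $m$ and has a replacement that is strict at $\Gamma$. Let $\Phi_0$ be a solution near $m$, and let $\hat V$ be the complex of formal Taylor series at $m$ of linearised fields. Then there is an $N$ such that every cocycle in $\hat V$ that vanishes to order $N$ along $\Gamma$ is exact.
\end{theorem}

The first step of the proof is the ghost shift used to solve the descent equations of gravity \cite{BDK90}.

\begin{proof}
By Lemma \ref{lem:necessary} we have \eqref{eq:finite}. Let $\varpi_\E$ be a density representing $\delta\alpha_\E$. We work on a product neighbourhood of the jet of $\Phi_0$ at $m$, convex in $s$, on which $\rho$ takes values in a single chart.

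\textbf{Step 1: the stratum determines the bulk form.} Write $\d_\perp=\d_s+\d s^a\Lie_{\partial_a}$, where $\d_s$ differentiates the explicit dependence on $s$. The even nilpotent derivation $\mathcal I=\d s^a\Lie_{I_a}$ commutes with $\delta$, $\d_\parallel$, $\d_s$ and $\Lie_{\partial_a}$. By covariance, $[\mathcal I,\Lie_Q]=\d s^a\Lie_{\partial_a}$. Hence the automorphism $\tau=e^{-\mathcal I}$ satisfies
\begin{equation}\label{eq:tau}
\tau\circ(\Lie_Q-\d_s)=(\Lie_Q-\d_\perp)\circ\tau .
\end{equation}
Since $\D\varpi=0$, the form $\tau^{-1}\varpi$ is closed under $\Lie_Q-\d_\parallel-\d_s$. The radial homotopy for $\d_s$, taken at fixed $x$ and fixed jets, anticommutes with $\Lie_Q$ and $\d_\parallel$. So $\tau^{-1}\varpi$ is cohomologous to its value at $s=\d s=0$, which is $\varpi|_\Gamma$. In other words, $\varpi-\tau(\varpi|_\Gamma)$ is $\D$-exact.

Only $\varpi^k|_\Gamma$ contributes to the top component of $\tau(\varpi|_\Gamma)$. By \eqref{eq:finite}, it differs from $\rho^*\varpi_\E$ by an $\Lie_Q$-exact and a $\d_\parallel$-exact term, both without explicit dependence on $s$. Using \eqref{eq:tau} once more, we find a functional two-form $\gamma$ with
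\[
[\varpi^0]=[\tau\rho^*\varpi_\E]+\Lie_Q\gamma .
\]

\textbf{Step 2: factorisation through an AKSZ theory.} By \eqref{eq:tau}, the construction \eqref{eq:rhotilde} applies to $\tau\rho^*$, with $\bQ=Q_\E$. We obtain a $Q$-map $\tilde\rho\colon\F\to\A(\E)$ with
\begin{equation}\label{eq:factor}
[\varpi^0]=\tilde\rho^*\omega_\A+\Lie_Q\gamma,\qquad \omega_\A=[\varpi_\E(\by)] .
\end{equation}
By \eqref{eq:transgression} and \eqref{eq:finite}, $\omega_\A$ is $Q_\A$-invariant. In the perturbative setting $\tau\rho^*y$ may have a constant term, and we expand $\A(\E)$ around it. This term lies in the nilpotent ideal generated by the $\d s^a$, so each new Taylor coefficient is a finite sum of old ones.

\textbf{Step 3: linearisation.} Let $W$ be the linearised complex of $\A(\E)$ at the solution $\tilde\rho(\Phi_0)$, and let $r\colon V\to W$ be the linearisation of $\tilde\rho$. Equation \eqref{eq:factor} says that $[\varpi^0]^\flat$ is chain homotopic to $r^!\omega_\A^\flat r$, where $r^!$ is the formal adjoint. Composing with the inverse of $[\varpi^0]^\flat$ gives
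\begin{equation}\label{eq:retract}
\id_V=r'r+qh+hq ,
\end{equation}
where $r'\colon W\to V$ is a chain map. All operators here are differential operators, so they act on Taylor series at $m$.

\textbf{Step 4: the Poincar\'e lemma.} Elements of $\hat W$ are series in $x$, $s$ and $\d s$. The differential is $\d_\perp+A$, where $A$ differentiates only in $x$ and is linear over functions of $(s,\d s)$. Let $\mathfrak m$ be the ideal generated by $s$ and $\d s$. The quotient $\mathfrak m^j\hat W/\mathfrak m^{j+1}\hat W$ is the tensor product of $\hat W/\mathfrak m\hat W$ with the complex of polynomial forms of degree $j$ in $(s,\d s)$. It is acyclic for $j\geq1$. The filtration is complete, so $\mathfrak m\hat W$ is acyclic.

Modulo $\mathfrak m$, the operator $r$ depends on finitely many normal derivatives along $\Gamma$, say on those of order less than $N$. Let $u$ be a cocycle that vanishes to order $N$. Then $ru$ is a cocycle in $\mathfrak m\hat W$, hence the differential of some $v$. By \eqref{eq:retract}, $u=q(r'v+hu)$.
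\end{proof}

\subsection{Translation invariant theories}

In this section $M=T^{n-k}\times[0,1]^k$ with $1\leq k\leq n$, where $T^{n-k}$ is a torus, and $\Gamma=T^{n-k}\times\{0\}$. A perturbative theory is \emph{translation invariant} if all its data have constant coefficients. Its linear local functions with constant coefficients form a finite free complex $(P,Q_1)$ over $R=\R[\partial_x,\partial_s]$. Let $R_\Gamma=\R[\partial_x]$.

\begin{definition}
The stratum $\Gamma$ is \emph{non-characteristic} if $H(P)$ is finitely generated over $R_\Gamma$.
\end{definition}

This is the finiteness property behind the Cauchy--Kovalevskaya theorem. On shell, the gauge invariant linear quantities are generated by finitely many of them under tangential differentiation.

\begin{definition}
A theory is in \emph{Hamiltonian form} if its space of fields is $\A(\E)$, with $\E$ of finite rank, and $\theta=\theta_\E(\by)$. Here the component of $\theta_\E$ of top degree on $\Gamma$ is required to be $\frac12\langle y,\delta y\rangle\,\d^{n-k}x$, for a constant graded symplectic pairing.
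\end{definition}

\begin{theorem}\label{thm:classification}
Let $\mathfrak F$ be a nondegenerate, translation invariant perturbative theory. Consider the following conditions.
\begin{enumerate}
\item[(a)] $\Gamma$ is non-characteristic.
\item[(b)] $\mathfrak F$ has a replacement in Hamiltonian form.
\item[(c)] $\mathfrak F$ has a $k$-strictifiable replacement.
\item[(d)] $\mathfrak F$ has a replacement that is strict at $\Gamma$.
\end{enumerate}
Then $(a)\Rightarrow(b)\Rightarrow(c)\Rightarrow(d)$. If $\mathfrak F$ is covariant, all four conditions are equivalent. The replacements in (c) and (d) need not be translation invariant.
\end{theorem}

\begin{proof}
$(b)\Rightarrow(c)$. Every stratum has the form $T^{n-k}\times F$ for a face $F$ of the cube. Restriction of the form $\by$ to $F$ is a projection and a $Q$-map, and it is compatible with further restrictions. The integral of $\theta$ over the stratum is that of $\frac12\langle\by,\delta\by\rangle\,\d^{n-k}x$. Its differential pairs components of complementary degrees on $F$, and is nondegenerate on the restricted fields. The implication $(c)\Rightarrow(d)$ is immediate.

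$(d)\Rightarrow(a)$ for covariant theories. Here $\hat V=\operatorname{Hom}_\R(P,\R)$. Let $N$ be given by Theorem \ref{thm:obstruction}, and let $P_{<N}$ be the $R_\Gamma$-module generated by the normal derivatives of order less than $N$. Suppose that $H(P)$ is not finitely generated. As $R_\Gamma$ is Noetherian, some homogeneous cocycle $z$ lies outside $P_{<N}+Q_1P$. Choose a linear functional $u$ that vanishes on this subspace but not on $z$. Then $u$ is a cocycle that vanishes to order $N$ along $\Gamma$. It is not exact, since exact functionals vanish on $z$. This is a contradiction.

It remains to prove $(a)\Rightarrow(b)$. Throughout, we use forms with constant coefficients.

\textbf{Step 1: a model of finite rank.} By (a) and Hilbert's syzygy theorem, there are a finite free complex $C$ over $R_\Gamma$ and a quasi-isomorphism $i\colon C\to P$. Apply Lemma \ref{lem:transfer}(1) to the vector field $Q-\d_\perp$ on $\check\F_\Gamma$. We obtain $(\E,\bQ)$, with linear functions $C$, and a $\Lambda$-linear homotopy equivalence $\rho\colon\check\F_\Gamma\to\E$ with leading part $i$.

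On forms with constant coefficients, $\D=\Lie_{Q-\d_\perp}-\d_\parallel$. We may thus pull $(\theta,\Delta)$ back along a homotopy inverse of $\rho$. The result $(\theta_\E,\Delta_\E)$ satisfies \eqref{eq:lax} for the differential $\Lie_\bQ-\d_\parallel$, and $\rho^*(\theta_\E,\Delta_\E)\sim(\theta,\Delta)$ as in Lemma \ref{lem:homotopy}. By \eqref{eq:transgression} and \eqref{eq:rhotilde}, the pair $(\theta_\E(\by),\Delta_\E(\by))$ defines a lax theory on $\A(\E)$ whose pullback by $\tilde\rho$ is equivalent to $(\theta,\Delta)$ under \eqref{eq:sim}.

\textbf{Step 2: this theory is a replacement.} Let $K(C)$ be the complex of linear functions on $\A(\E)$. It is free over $R_\Gamma$ on the $\partial_s^\nu y_J$. Filter it increasingly by $|\nu|+|J|$. The terms of $\bQ$ that contain $\d s$ lower the filtration. The associated graded complex is therefore the tensor product of $C$ with the Koszul complex of $\R[\partial_s]$, which is acyclic in positive filtration degree. Hence
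\begin{equation}\label{eq:koszul}
C\to K(C),\qquad y\mapsto y_\emptyset,
\end{equation}
is a quasi-isomorphism. Its composition with the linear part $K(C)\to P$ of $\tilde\rho^*$ is $i$. So this linear part is a quasi-isomorphism of finite free complexes over $R$. By Lemma \ref{lem:transfer}(2), $\tilde\rho$ is a homotopy equivalence, and Lemma \ref{lem:homotopy} applies.

\textbf{Step 3: nondegeneracy up to homotopy.} Let $\omega_\E$ be the functional two-form on $\Gamma$, with coefficients in $\Lambda$, defined by $\delta\theta_\E$. Let $\boldsymbol\varphi$ be its value at $y=0$, and $\varphi$ the part of $\boldsymbol\varphi$ without $\d s$. Since $\mathfrak F$ is nondegenerate, Step 2 shows that the bulk form of $\A(\E)$ defines a homotopy equivalence at the origin.

The wedge product in the $\d s^a$ identifies the $R$-dual of $K(C)$ with $K(C^!)$, up to a shift, where $C^!$ is the $R_\Gamma$-dual with the adjoint $\Lambda$-linear differential. Under this identification the bulk form is the map induced by $\boldsymbol\varphi$. It restricts to the map defined by $\varphi$ along \eqref{eq:koszul} and its analogue for $C^!$. Therefore $\varphi^\flat$ is a homotopy equivalence.

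\textbf{Step 4: Darboux coordinates.} By Lemma \ref{lem:darboux}, and another application of Lemma \ref{lem:transfer}(1), we may assume that $\varphi=\varphi_0+\Lie_{Q_1}\delta\beta$. Here $\varphi_0$ is given by a constant symplectic pairing and $\beta$ is quadratic. Changing $\theta_\E$ by $(\Lie_\bQ-\d_\parallel)\beta$ makes $\varphi=\varphi_0$.

Now count the total degree in $y$, $\delta y$ and $\d s$. Let $\omega_j$, of degree $j\geq3$, be the lowest term of $\omega_\E-\varphi_0$. It is $\delta$-closed, so $\omega_j=\delta\alpha_j$, where $\alpha_j$ has polynomial degree at least two. Integration by parts gives $\alpha_j=\iota_X\varphi_0$ for an evolutionary vector field $X$ of ghost number zero, with $\d s$ counted as one. This field vanishes at $y=0$ and raises the degree by $j-2$. The automorphism $e^{-X}$ removes $\omega_j$. The infinite composition of these automorphisms converges formally, and in the new coordinates $\omega_\E=\varphi_0$.

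The top component of $\theta_\E$ on $\Gamma$ now differs from $\frac12\langle y,\delta y\rangle\,\d^{n-k}x$ by $\delta f+\d_\parallel\beta'$. A transformation \eqref{eq:sim} removes this difference. Step 2 applies to the modified data, which are in Hamiltonian form.
\end{proof}

\begin{remark}
Covariance is needed for $(d)\Rightarrow(a)$. A free scalar field has $\theta^k=0$ for $k\geq2$, so it is strict at every corner, although all corners are characteristic.
\end{remark}

\section{Examples}
\label{sec:examples}

Each theory below carries the standard BV structure of its Lie algebra of gauge symmetries. We take any lax extension of it, with constant coefficients when the background is constant. All these theories are nondegenerate and, in the smooth setting, covariant. Open conditions on the causal type of the strata may be imposed.

\subsection{Reparametrisation invariant theories}

\begin{example}
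Delete the matter field and its antifield from Jacobi theory. This leaves the theory on an interval with $L=\xi^+\xi\dot\xi\,\d t$. At the zero solution $q=0$, so the ghost $t^N\partial_t$ is a non-exact cocycle for every $N$. By Theorem \ref{thm:obstruction} there is no strict replacement in either setting. The question of \cite{SCS21} thus has a negative answer already in dimension one.
\end{example}

Nambu--Goto theory is the theory of immersions $X$ of $M$ into a pseudo-Riemannian manifold of higher dimension, with nondegenerate induced metric and with the volume as action. For $n=1$ and the Jacobi metric on the target, it is Jacobi theory with an arbitrary potential.

\begin{proposition}
\leavevmode
\begin{enumerate}
\item The expansion of Nambu--Goto theory around any solution for which $\partial M$ is smooth and nowhere null has a replacement that is strict at $\partial M$.
\item For a flat target, neither smooth Nambu--Goto theory nor the smooth Polyakov string has a replacement that is strict at a stratum of codimension $k\geq2$.
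\end{enumerate}
\end{proposition}

\begin{proof}
(1) Give $\xi,X,X^+,\xi^+$ the weights $0,0,2,2$. Up to invertible factors, the symbol consists of the tangent map of $X$, then $|\zeta|^2$ times the normal projection, then the transpose of the tangent map. This sequence is exact when $|\zeta|^2\neq0$, so Corollary \ref{cor:symbol} applies.

(2) Take a solution that is affine in adapted coordinates near $m$. In the Polyakov case, take the induced metric on $M$. Since $k\geq2$, the complexified conormal space contains a null covector $\ell\neq0$, which we regard as a linear function of $s$. Let $\mathbf n\neq0$ be a constant normal vector. Then $\ell(s)^N\mathbf n$ solves the linearised equations, with no perturbation of the Polyakov metric. It is not exact, because gauge transformations move $X$ tangentially. Its real or imaginary part violates the conclusion of Theorem \ref{thm:obstruction}.
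\end{proof}

\subsection{General Relativity}

\begin{theorem}\label{thm:GR}
Consider Einstein--Hilbert or Palatini--Cartan theory in dimension $n\geq4$, in Riemannian or Lorentzian signature, with any cosmological constant.
\begin{enumerate}
\item The expansion around any solution for which $\partial M$ is smooth and nowhere null has a replacement that is strict at $\partial M$.
\item The smooth theory has no replacement that is strict at a stratum of codimension $k\geq2$.
\end{enumerate}
If the cosmological constant vanishes, then moreover:
\begin{enumerate}
\setcounter{enumi}{2}
\item The smooth theory has no replacement that is strict at the boundary if its space of fields allows the boundary to be null at some point.
\item The expansion around a constant metric or coframe on $T^{n-k}\times[0,1]^k$, with $k\geq1$, has a $k$-strictifiable replacement if and only if $k=1$ and the boundary is not null. In that case it has one in Hamiltonian form.
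\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{The symbol.} In Einstein--Hilbert theory, give $\xi,g,g^+,\xi^+$ the weights $0,1,3,4$. The symbol consists of $\xi\mapsto\zeta\odot\xi=\zeta\otimes\xi+\xi\otimes\zeta$, the linearised Einstein tensor $G(\zeta)$, and the transpose of the first map. The first map is injective for $\zeta\neq0$. If $|\zeta|^2\neq0$, any $h$ can be brought to de Donder gauge by adding some $\zeta\odot\xi$. In that gauge $G(\zeta)h$ is a nonzero multiple of the trace reversal of $h$. So the sequence is exact at its first two places, and by self-duality it is exact everywhere.

In Palatini--Cartan theory, give $\xi$, the Lorentz ghost, the coframe and the connection the weights $0,1,1,2$, and their antifields the weights $4,3,3,2$. In the symbol, the torsion equation determines the perturbation of the connection, and the Lorentz ghost removes the antisymmetric part of that of the coframe. What remains at the first two places is the sequence above. Now (1) follows from Corollary \ref{cor:symbol}.

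For a constant background and a non-null boundary, the filtration in the proof of that corollary gives $H(P)\cong H(P_N)$. So the boundary is non-characteristic, and Theorem \ref{thm:classification} gives the existence part of (4).

\textbf{Plane waves.} For the negative statements we need, for every large $N$, a formal solution $h$ of the linearised Einstein equations that vanishes to order $N$ along $\Gamma$ and is not pure gauge. Such an $h$ also determines a non-exact linearised solution of Palatini--Cartan theory that vanishes to order $N-1$. We may allow complex coefficients and then pass to the real or the imaginary part.

In each of the cases in question there is a complex conormal covector $\ell\neq0$ that is null for the metric $g_m$ at $m$. Since $\ell^\perp/\ell$ has dimension $n-2\geq2$, there is a null covector $\epsilon\perp\ell$ with $\ell\wedge\epsilon\neq0$. Put
\[
h_0=\ell(s)^N\,\epsilon\otimes\epsilon .
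\]
For the constant metric $g_m$ this tensor is harmonic, transverse and traceless, so it solves the linearised vacuum equations. Its linearised Weyl tensor is a nonzero multiple of $\ell(s)^{N-2}(\ell\wedge\epsilon)^{\otimes2}$, so it is not pure gauge. Theorem \ref{thm:obstruction} now gives (3), the rest of (4), and (2) for vanishing cosmological constant.

\textbf{Nonzero cosmological constant.} Let $k\geq2$, and take a solution of constant curvature with value $g_m$ at $m$. We correct $h_0$ to a formal solution on this background.

We first show that the complex $\sigma_m(\partial_s)$, acting on polynomials in $s$, is exact at the place of $g^+$. By duality, we must show that a polynomial $h(\zeta)$ in the conormal variables $\zeta_1,\dots,\zeta_k$ with $G(\zeta)h(\zeta)=0$ equals $\zeta\odot\xi(\zeta)$ for a polynomial $\xi$. In our signatures the conormal space is not totally null, so $|\zeta|^2$ is a nonzero polynomial. The argument above, over the field of rational functions, gives a rational $\xi$. The equations $h_{aa}=2\zeta_a\xi_a$ and $h_{a\mu}=\zeta_a\xi_\mu+\zeta_\mu\xi_a$ show that $\zeta_a^2\xi$ is polynomial for $a=1$ and for $a=2$. Hence $\xi$ is polynomial.

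To a monomial $s^\nu x^\mu$ in a component of weight $w$ assign the degree $2(|\nu|+w)+|\mu|$. The operator $q$ does not lower this degree, and its degree-preserving part is $\sigma_m(\partial_s)$. It also preserves the subspace of series in monomials with $|\nu|+w\geq N+1$, which contains $h_0$. The lowest term of $qh_0$ has higher degree than $h_0$ and is $\sigma_m(\partial_s)$-closed. By the previous paragraph it is cancelled by a correction of the same degree in that subspace. Iterating gives a formal solution $h$ that vanishes to order $N$ along $\Gamma$, such that $h-h_0$ vanishes to order $N+1$ at $m$.

The background is conformally flat, so the linearised Weyl tensor is gauge invariant. Its leading term on $h$ is the one computed above for $h_0$. Therefore $h$ is not pure gauge, which proves (2).
\end{proof}

\begin{remark}
Part (2) shows that a singular corner structure, as found in \cite{CC22}, cannot be avoided by passing to a lax equivalent formulation. It does not conflict with the strict corner theory of \cite{CFT26}, which is not obtained by strictifying a bulk theory. Freezing the transversal diffeomorphisms at the corner, as in the tangent theory of \cite{CC22}, removes the covariance on which the obstruction rests.
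\end{remark}

\appendix
\section{Algebraic lemmata}
\label{app}

\subsection{Lemmata on contractible pairs}

The next two statements are local versions, with parameters, of the decomposition and inversion theorems for $L_\infty$-algebras \cite{Kon03}; see also \cite{BG11,GR23}.

Let $P$ be a graded module of linear local functions over one of the rings $\mathcal D$, $R$ or $R_\Gamma$. We assume that it is projective and bounded in degree, but it may have infinite rank. Let $\cO(P)$ be its completed symmetric algebra, over $C^\infty(\Sigma)$ in the first case and over $\R$ otherwise, tensored with $\Lambda$. We allow $\Lambda=\R$. All maps and vector fields are $\Lambda$-linear, commute with total derivatives and preserve the ideal generated by $P$.

We filter $\cO(P)$ by the total degree in $P$ and $\d s$. The \emph{leading part} of a map is its degree-preserving part, and a morphism with invertible leading part is invertible. Let $\bQ$ be a cohomological vector field with leading part $Q_1$. Recall that a bounded acyclic complex of projective modules has the form $U\oplus Q_1U$, with $Q_1$ injective on $U$. We treat it as a contractible pair, and the homotopy of Example \ref{ex:pairs} applies to it unchanged.

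\begin{lemma}\label{lem:splitting}
Suppose that $P=C\oplus(U\oplus Q_1U)$ as complexes. Let $u\mapsto\tilde u=u+\cdots$ be any module map from $U$ to the ideal generated by $P$, where the dots have higher degree. Then there are coordinates $(\tilde y,\tilde u,\bQ\tilde u)$, with $\tilde y=y+\cdots$ for $y\in C$, such that $\bQ\tilde y$ is a function of $\tilde y$ and $\d s$ only.
\end{lemma}

\begin{proof}
Use the coordinates $y$, $\tilde u$ and $v=\bQ\tilde u$, and let $I$ be the closed ideal generated by the $\tilde u$ and $v$. Put $Y=\tilde u\,\partial/\partial v$ and $Z=[\bQ,Y]$. Then $Z\tilde u=\tilde u$ and $Zv=v$, while $Zy=Y\bQ y$ lies in $I$ and has degree at least two. So $Z$ takes values in $I$, and it is the operator that counts $\tilde u$ and $v$ plus an operator that raises the degree. It is therefore invertible on $I$, and $\cO(P)=\ker Z\oplus I$. The subalgebra $\ker Z$ is stable under $\bQ$ and under total derivatives, and it is isomorphic to $\cO(P)/I=\cO(C)$. Take $\tilde y\in\ker Z$ to be the lift of $y$.
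\end{proof}

\begin{lemma}\label{lem:transfer}
Let all complexes be bounded and free.
\begin{enumerate}
\item For every quasi-isomorphism $i\colon C\to P$ there are a cohomological vector field on $\cO(C)$ and a homotopy equivalence $\cO(C)\to\cO(P)$ with leading part $i$.
\item A $Q$-map $g^*\colon\cO(P')\to\cO(P)$ whose leading part is a quasi-isomorphism is a homotopy equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Adjoin to $P$ the cone of $\id_C$ as a contractible pair. Together with the inclusion of $C$ in the cone, $i$ becomes a degreewise split injective quasi-isomorphism. Its cokernel is a bounded acyclic complex of projective modules, so it splits off. Apply Lemma \ref{lem:splitting}, and then set the adjoined pair to zero. Both steps are homotopy equivalences by Example \ref{ex:pairs}.

(2) Adjoin to $P'$ a pair $(a,\bQ a)$ for each generator $p$ of $P$, and extend $g^*$ by $a\mapsto p$. We may thus assume that the leading part is surjective. Then $P'=P\oplus(U\oplus Q_1U)$ as complexes, where the second summand is the kernel. The restriction of $g^*$ to the subalgebra generated by $P$ is invertible; let $j$ be its inverse. Apply Lemma \ref{lem:splitting} with $\tilde u=u-jg^*u$. Then $g^*$ sets the pair $(\tilde u,\bQ\tilde u)$ to zero, and it is an isomorphism on the remaining factor.
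\end{proof}

These homotopies are built from local changes of coordinates and Example \ref{ex:pairs}. Hence they extend from forms with constant coefficients to all local forms.

\subsection{The linear Darboux lemma}

Give $R_\Gamma$ the involution $\partial\mapsto-\partial$ of formal adjunction. Consider a finite free complex with a $Q_1$-invariant functional two-form $\varphi$ that is independent of the fields and for which $\varphi^\flat$ is a homotopy equivalence. Up to a shift of degrees, this is a $\pm$-symmetric Poincar\'e complex over $R_\Gamma$ in the sense of Ranicki. Since $2$ is invertible, the higher homotopies in his definition may be taken to vanish. We use two published facts, valid in all dimensions and for both signs, about rings with involution $A$ in which $2$ is invertible.
\begin{enumerate}
\item[(K)] The inclusion $A\to A[t]$, with $\bar t=t$, induces isomorphisms on the cobordism groups of Poincar\'e complexes (Karoubi \cite{Kar75}; see also \cite{CR05}).
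\item[(R)] Two Poincar\'e complexes are cobordant if and only if one is homotopy equivalent to the effect of an algebraic surgery on the other \cite[\S1]{Ran92}. Without higher homotopies, the effect of a surgery on $(C_0,\varphi_0)$ has underlying graded module $C_0\oplus B\oplus B^!$, with $B$ finite free and $B^!$ its suitably shifted dual. Its form is the sum of $\varphi_0$ and the canonical pairing of $B$ with $B^!$.
\end{enumerate}

\begin{lemma}\label{lem:darboux}
Every Poincar\'e complex $(C,\varphi)$ over $R_\Gamma$ is homotopy equivalent to one whose form is a constant nondegenerate pairing without derivatives.
\end{lemma}

\begin{proof}
The substitution $\partial\mapsto t\partial$ respects the involutions and turns $(C,\varphi)$ into a Poincar\'e complex over $R_\Gamma[t]$. By (K), its values at $t=1$ and $t=0$ are cobordant. The first is $(C,\varphi)$. The second is extended from $\R$, so it is homotopy equivalent to a complex $(C_0,\varphi_0)$ with zero differential and a constant nondegenerate form. By (R), $(C,\varphi)$ is homotopy equivalent to the effect of a surgery on $(C_0,\varphi_0)$, and the form of that complex is as claimed.
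\end{proof}

\end{document}
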